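\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Strong Solutions for a Viscous, Compressible Flow\\ Coupled to an Undamped Elastic Plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
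\maketitle

\begin{abstract}
We study the barotropic compressible Navier--Stokes equations in a 3-D cavity whose moving wall is a clamped plate. The plate may be nonlinear, and it has neither damping nor rotational inertia. We prove local well-posedness of strong solutions for large data, with vacuum allowed. We also prove global existence and exponential convergence near every equilibrium at which the second variation of the energy is positive. For bounded sets of data, the velocities and the deflection need to be near equilibrium only in the energy norm. Earlier strong solution theories for a compressible fluid and a plate rely on structural damping. We replace it by a change of inner product on the energy space, built from a fractional plate multiplier and its harmonic extension into the fluid.
\end{abstract}

\section{Introduction}

When a gas is enclosed by a thin elastic wall, each determines the motion of the other. The gas loads the wall through its pressure and viscous stress, and the wall fixes the region that the gas occupies. Pipelines, pressurized panels and the diaphragms of pumps are familiar instances. Such walls can be very nearly perfectly elastic, and then the viscosity of the gas is the main source of dissipation.

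The theory of strong solutions has so far departed from this picture. For compressible fluids, one adds a structural damping term such as $-\Delta w_t$ to the plate equation, which makes that equation parabolic \cite{Mitra,MT,BDN}. Without this term, a dispersive equation on the boundary is coupled to a hyperbolic-parabolic system on an unknown domain. Weak solutions are available in that case \cite{BS}. To our knowledge, it has been open whether strong solutions exist, even for short times or for small data.

In this paper we answer both questions affirmatively in three dimensions. We construct a unique local strong solution for data of any size, and the density may vanish. We then show that each nondegenerate local minimizer of the energy is exponentially stable. The equilibrium may be strongly deflected or, for a nonlinear plate, buckled.

Our starting point is an idea of Avalos, Geredeli and Webster \cite{AGW}. They studied a linearized flow-plate system whose coupling is not dissipative. To prove semigroup generation, they changed the inner product, shifting the plate velocity by a flux multiplier and the fluid velocity by a harmonic extension of such a multiplier. The uncontrolled fluid stress on the interface then cancels. We make the same kind of shift with a fractional power of the plate operator. The resulting energy dissipates a quarter of a derivative more of the deflection than it contains. This gain makes the fluid velocity Lipschitz, and so opens the way to the nonlinear problem.

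\subsection{Notation}
Points of $\R^3$ are written $x=(x',x_3)$, and $e_3=(0,0,1)$. We use the same symbols for spaces of scalars, vectors and matrices, and $(\nabla z)_{ij}=\partial_jz_i$. The $L^2$ norm and inner product on the fluid domain are $\|\cdot\|$ and $(\cdot,\cdot)$; on the plate they carry the subscript $\Omega$. The space $L^2_0$ consists of the functions of mean zero, and $\sP$ is the orthogonal projection onto it. Throughout, we fix an exponent
\[
3<q\le 4 .
\]
Thus $W^{1,q}$ embeds into $L^\infty$, is an algebra, and multiplies $H^1$ into itself.

\section{Geometry and Interface Modeling}

Let $\cO\subset\R^3$ be a bounded domain of class $C^{1,1}$. We assume that $\partial\cO$ contains a flat piece $\Omega\times\{0\}$ with outer normal $e_3$, where $\Omega\subset\R^2$ is a bounded domain with smooth boundary. This piece is the undeflected plate. The remainder $S=\partial\cO\setminus(\Omega\times\{0\})$ is a rigid wall.

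A transverse deflection $w\in H^4(\Omega)\cap H^2_0(\Omega)$ moves the plate to
\[
\Gamma_w=\{(x',w(x')):x'\in\Omega\}.
\]
The extension of $w$ by zero is $C^{1,1}$. Hence $S\cup\Gamma_w$ is a $C^{1,1}$ surface whenever $\Gamma_w\cap S=\emptyset$. We call $w$ \emph{admissible} if, in addition, this surface bounds a bounded domain $\cO_w$ whose outer normal on $\Gamma_w$ points along $(-\nabla w,1)$.

The fluid has density $\rho\ge0$ and velocity $u$, and it adheres to the wall and to the plate. Its pressure and viscous stress are $p(\rho)$ and $\sigma(\nabla u)$, where
\[
p(\rho)=c_p\rho^\gamma,\qquad \sigma(H)=\mu(H+H^T)+\lambda(\operatorname{tr}H)I,
\]
with $c_p>0$, $\gamma\ge1$, $\mu>0$ and $2\mu+3\lambda\ge0$. In particular $\lambda+\mu>0$. A constant pressure $p_e$ acts on the outer face of the plate, and we set
\[
\bT(u,\rho)=\sigma(\nabla u)-(p(\rho)-p_e)I .
\]

The plate may carry a nonlinear restoring force $\Phi$. We assume only that
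\begin{equation}\label{Phi}
\Phi\in C^2\big(H^2_0(\Omega);L^2(\Omega)\big),\quad\text{with $\Phi''$ bounded on bounded sets.}
\end{equation}
This covers the linear plate $\Phi=0$, the Berger plate, and the von Karman plate. For the last, see the estimates on the Airy stress function in \cite[Section 1.4]{CL}.

\section{The Nonlinear Flow-Structure PDE Model}

The system to be solved is
\begin{align}
&\left\{\begin{array}{ll}
\rho_t+\di(\rho u)=0&\text{in }\cO_{w(t)},\\[2pt]
\rho(u_t+u\cdot\nabla u)=\di\bT(u,\rho)&\text{in }\cO_{w(t)},\\[2pt]
u=0&\text{on }S,\\[2pt]
u(t,x',w(t,x'))=w_t(t,x')e_3&\text{for }x'\in\Omega,
\end{array}\right.\label{flow}\\
&\left\{\begin{array}{ll}
w_{tt}+\Delta^2w+\Phi(w)=-e_3\cdot\bT(u,\rho)\big|_{\Gamma_{w(t)}}(-\nabla w,1)&\text{in }\Omega,\\[2pt]
w=0,\quad \nabla w=0&\text{on }\partial\Omega,
\end{array}\right.\label{plate}\\
&\quad[\rho,u,w,w_t](0)=[\rho_0,u_0,w_0,w_1].\label{IC}
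\end{align}
An \emph{equilibrium} is a constant $\rho_*>0$ together with an admissible $w_*$ such that
\begin{equation}\label{equil}
\Delta^2w_*+\Phi(w_*)=p(\rho_*)-p_e .
\end{equation}

\section{Earlier Work, Present Approach, and Difficulties}

The results closest to ours fall into three groups.

(i) \emph{Compressible fluids.} Weak solutions with an undamped shell were constructed in \cite{BS}. Mitra \cite{Mitra} obtained local strong solutions with a damped beam in 2-D. Maity and Takahashi \cite{MT} obtained local solutions, and global solutions for small data, for a heat-conducting fluid and a damped plate in 3-D. Recent work treats Navier slip with a damped plate \cite{BDN} and viscoelastic shells \cite{Ng}; see also the sequel \cite{BN} for heat-conducting fluids. Maity, Roy and Takahashi \cite{MRT} obtained local solutions when the structure obeys a wave equation, so that it has no bending stiffness.

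(ii) \emph{Incompressible fluids.} Here damping has been removed. We mention \cite{BT,SS} for beams, \cite{BMSS} for shells, and the global 2-D result of Liu \cite{Liu}.

(iii) \emph{Linearized compressible fluids.} Well-posedness and long-time behavior with an undamped plate are studied in \cite{Chu,AGW,AG}, on a fixed domain.

Three difficulties stand between these results and ours.
\begin{itemize}
\item Differentiating the energy estimate in time gives $w_t\in H^2_0(\Omega)$. As Dirichlet data, this yields $u\in W^{2,3}$, which just fails to give $\nabla u\in L^\infty$. A Lipschitz velocity is needed to transport the density.
\item Neither the plate nor the density has dissipation of its own. The decay of both must be drawn from the viscosity, in norms strong enough for the nonlinear terms.
\item A clamped deflection, extended by zero, is generally not of class $C^2$. Thus the fluid domain is only $C^{1,1}$, and the usual $H^3$ theory for the velocity is not available.
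\end{itemize}

We address all three with one modified energy. It gives exponential decay together with $w_t\in L^2(0,T;H^{9/4}(\Omega))$. The exponent $9/4$ exceeds $2$, so that $u\in W^{2,q}$ with $q>3$. It is also below $5/2$, so that extension by zero loses nothing.

Several other ingredients are borrowed. Lifted multipliers are used for decay in the linearized setting in \cite{Chu,AG}. Fractional test functions are used to gain regularity of weak solutions in \cite{MS,Tri}. The use of a time-differentiated estimate for an undamped structure follows \cite{SS}, and the treatment of vacuum follows \cite{CCK}. Lagrangian coordinates are used as in \cite{MT}. The reduction in Lemma \ref{cosserat} is familiar from resolvent estimates for the compressible Stokes system, as in \cite{ST}.

\section{Functional Setup and the Main Results}

By \emph{data} we mean a quadruple $[\rho_0,u_0,w_0,w_1]$ with the following properties.
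\begin{enumerate}
\item[(I.i)] $w_0$ is admissible and $w_1\in H^2_0(\Omega)$.
\item[(I.ii)] $\rho_0\in W^{1,q}(\cO_{w_0})$ and $\rho_0\ge0$.
\item[(I.iii)] $u_0\in H^2(\cO_{w_0})$, with $u_0=0$ on $S$ and $u_0=w_1e_3$ on $\Gamma_{w_0}$.
\item[(I.iv)] $\di\bT(u_0,\rho_0)=\sqrt{\rho_0}\,b_0$ for some $b_0\in L^2(\cO_{w_0})$.
\end{enumerate}
Condition (I.iv) is automatic if $\min\rho_0>0$. The \emph{size} of the data is
\[
\|\rho_0\|_{W^{1,q}}+\|u_0\|_{H^2}+\|b_0\|+\|w_0\|_{H^4}+\|w_1\|_{H^2}.
\]

A \emph{strong solution} on $[0,T]$ consists of admissible deflections $w(t)$ and $C^1$ diffeomorphisms $X(t):\overline{\cO}_{w_0}\to\overline{\cO}_{w(t)}$, with $X(0)=\mathrm{id}$, that satisfy the following. With $v=X_t$,
\begin{equation}\label{class}
\begin{gathered}
v\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q})\cap H^1(0,T;H^1),\qquad \sqrt{\rho_0}\,v_t\in L^\infty(0,T;L^2),\\
w\in L^\infty(0,T;H^4)\cap W^{1,\infty}(0,T;H^2_0)\cap W^{2,\infty}(0,T;L^2).
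\end{gathered}
\end{equation}
We have $v=0$ on $S$ and $v(t,x',w_0(x'))=w_t(t,x')e_3$. Finally, the Eulerian fields
\[
u=v\circ X^{-1},\qquad \rho=(\rho_0/\det\nabla X)\circ X^{-1}
\]
satisfy \eqref{flow}--\eqref{IC}, the equations holding almost everywhere. Note that $X$ is the flow of $u$ and that $\rho$ is bounded in $W^{1,q}(\cO_{w(t)})$.

\begin{theorem}\label{local}
For all data, the system \eqref{flow}--\eqref{IC} has a strong solution on some interval $[0,T]$, $T>0$. Two strong solutions with the same data coincide on their common interval.

Moreover, given an admissible $w_*$ and $N>0$, there are $\delta,T>0$ such that all data of size at most $N$ with $\|w_0-w_*\|_{H^3}\le\delta$ have a solution on $[0,T]$. These solutions depend Lipschitz continuously on the data in the energy norm, in the sense of \eqref{stab}.
\end{theorem}

We call an equilibrium $(\rho_*,w_*)$ \emph{strictly stable} if $\Phi'(w_*)$ is symmetric for the $L^2(\Omega)$ inner product and
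\begin{equation}\label{H}
\|\Delta\eta\|_\Omega^2+(\Phi'(w_*)\eta,\eta)_\Omega+\frac{\rho_*p'(\rho_*)}{|\cO_{w_*}|}\Big(\int_\Omega\eta\Big)^2>0\qquad\text{for all }\eta\in H^2_0(\Omega)\setminus\{0\}.
\end{equation}
For the linear plate, every equilibrium is strictly stable.

\begin{theorem}\label{global}
Let $(\rho_*,w_*)$ be a strictly stable equilibrium. There are $\varepsilon,\omega,C>0$ such that, if the data satisfy
\[
\mathsf d:=\|\rho_0-\rho_*\|_{W^{1,q}}+\|u_0\|_{H^2}+\|w_0-w_*\|_{H^4}+\|w_1\|_{H^2}\le\varepsilon,
\]
then the strong solution exists for all $t\ge0$. There is an equilibrium $(\rho_\infty,w_\infty)$ with the same mass as the data, and with $|\rho_\infty-\rho_*|+\|w_\infty-w_*\|_{H^4}\le C\mathsf d$, such that
\begin{equation}\label{decay}
\|\rho(t)-\rho_\infty\|_{W^{1,q}}+\|u(t)\|_{H^2}+\|w(t)-w_\infty\|_{H^4}+\|w_t(t)\|_{H^2}\le C\mathsf d\,e^{-\omega t}.
\end{equation}
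If $\int\rho_0=\rho_*|\cO_{w_*}|$, then $(\rho_\infty,w_\infty)=(\rho_*,w_*)$.
\end{theorem}

\begin{theorem}\label{energy}
Let $(\rho_*,w_*)$ be strictly stable and let $N>0$. There is $\delta>0$ such that all data with
\begin{gather*}
\|u_0\|_{H^2}+\|w_0\|_{H^4}+\|w_1\|_{H^2}\le N,\\
\|\rho_0-\rho_*\|_{W^{1,q}}+\|u_0\|+\|w_0-w_*\|_{H^2}+\|w_1\|_\Omega\le\delta
\end{gather*}
have a global strong solution. It converges exponentially to an equilibrium in the norms of \eqref{decay}.
\end{theorem}

\begin{remark}
Suppose that $\Phi$ is the gradient of a potential $U$, and let $Q$ satisfy $\rho Q'-Q=p$. A state at rest with mass $M$ and constant density has energy
\[
\tfrac12\|\Delta w\|_\Omega^2+U(w)+|\cO_w|\,Q(M/|\cO_w|)+p_e|\cO_w| .
\]
The form in \eqref{H} is the second variation of this energy. If the form takes a negative value, there are states of the same mass and lower energy arbitrarily near the equilibrium. Energy does not increase along strong solutions (take $z=v$ in \eqref{N} below), so these states cannot converge to it. Thus \eqref{H} is sharp, apart from the degenerate case.
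\end{remark}

\section{The Proofs of Theorems \ref{local}--\ref{energy}}

We write the system on a fixed domain, prove a linear estimate that is uniform in time, and apply the contraction principle twice. Fix an admissible $w_*$ and put $\cO_*=\cO_{w_*}$. Constants may depend on $w_*$, on $q$, and on the fixed ingredients of the model.

\subsection{The Dirichlet Map and the Lagrangian System}

The kinematic conditions are encoded in the spaces
\[
V=\{z\in H^1(\cO_*;\R^3): z=0\text{ on }S,\ z_1=z_2=0\text{ on }\Gamma_{w_*}\},\qquad V_2=\{z\in V:\tau z\in H^2_0(\Omega)\},
\]
where $(\tau z)(x')=z_3(x',w_*(x'))$. By Poincar\'e's inequality we may take $\|z\|_V=\|\nabla z\|$. For $z\in V$,
\begin{equation}\label{korn}
(\sigma(\nabla z),\nabla z)=\mu\|\nabla z\|^2+(\lambda+\mu)\|\di z\|^2 .
\end{equation}
Indeed, the symmetric form $\int(\nabla z^T:\nabla z'-\di z\,\di z')$ vanishes if one argument lies in $H^1_0$. It also vanishes if both arguments equal $z_3e_3$. Since $z-z_3e_3\in H^1_0$, the identity follows.

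We use two standard facts, for $2\le s<\infty$, on the $C^{1,1}$ domain $\cO_*$.
\begin{enumerate}
\item[(E.i)] If $\operatorname{Re}\varsigma\ge0$, then $-\Delta-\varsigma\nabla\di$ is an isomorphism from $W^{2,s}\cap H^1_0$ onto $L^s$. This is the $L^s$ theory of strongly elliptic Dirichlet systems \cite{ADN}. The real part of the associated form dominates $\|\nabla z\|^2$, and a $C^{1,1}$ chart leaves the principal coefficients Lipschitz.
\item[(E.ii)] For $\phi\in W^{1,s}\cap L^2_0$, the Stokes system $-\mu\Delta z+\nabla\pi=0$, $\di z=\phi$ has a solution $z\in W^{2,s}\cap H^1_0$, $\pi\in W^{1,s}\cap L^2_0$. Also, $\di$ has a bounded linear right inverse $\mathcal B:L^2_0\to H^1_0$. See \cite{AmG}.
\end{enumerate}
We write $\bL=-\mu\Delta-(\lambda+\mu)\nabla\di$, and $\bL^{-1}$ for its inverse with zero Dirichlet data.

Let $A$ be a positive definite self-adjoint operator in $L^2(\Omega)$ with domain $H^4\cap H^2_0$. The reader may think of $A=\Delta^2$. Put
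\[
|\zeta|_s=\|A^{s/4}\zeta\|_\Omega,\qquad \fa(\zeta,\zeta')=(A^{1/2}\zeta,A^{1/2}\zeta')_\Omega .
\]
By interpolation \cite[Chapter 1]{LM}, the domains of the powers $A^\vartheta$, $0\le\vartheta\le1$, do not depend on the choice of $A$. In particular,
\[
D(A^{1/8})=H^{1/2}_{00}(\Omega),\qquad D(A^{1/2})=H^2_0(\Omega),\qquad D(A^{9/16})\subset H^{9/4}(\Omega)\cap H^2_0(\Omega).
\]
Given $\zeta$ on $\Omega$, let $\zeta_{\rm ext}$ equal $\zeta(x')$ at $(x',w_*(x'))$ and zero on $S$. Let $D\zeta$ be the harmonic function in $\cO_*$ with boundary values $\zeta_{\rm ext}$.

\begin{lemma}\label{dir}
We have $|\tau z|_{1/2}\le C\|z\|_V$. The map $D$ is bounded
\[
L^2(\Omega)\to L^2,\qquad H^{1/2}_{00}(\Omega)\to H^1,\qquad H^2_0(\Omega)\to H^2,\qquad H^{9/4}(\Omega)\cap H^2_0(\Omega)\to W^{2,q}.
\]
\end{lemma}

\begin{proof}
Near $\overline\Gamma_{w_*}$, the surface $\partial\cO_*$ is a $C^{1,1}$ graph over a neighborhood of $\overline\Omega$. In this chart $\zeta_{\rm ext}$ is the extension of $\zeta$ by zero. The space $H^{1/2}_{00}$ consists of the functions whose zero extension lies in $H^{1/2}(\R^2)$. This gives the bound on $\tau$ and the second mapping property.

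For the third, use the trace theorem and (E.i) with $\varsigma=0$. For the fourth, note that zero extension commutes with $\nabla^2$ on $H^2_0$ and is bounded on $H^{1/4}$. Hence the extension of $\zeta$ lies in $H^{9/4}(\R^2)$. This space embeds into $W^{2-1/q,q}(\R^2)$ because $q\le4$, and we use (E.i) again.

For the first, given $\phi\in L^2$, solve $-\Delta\psi=\phi$ in $H^2\cap H^1_0$. Then
\[
|(D\zeta,\phi)|=\Big|\int_{\partial\cO_*}\zeta_{\rm ext}\,\partial_n\psi\Big|\le C\|\zeta\|_\Omega\|\phi\|.\qedhere
\]
\end{proof}

We turn to the change of variables. There is $\varepsilon_*>0$ with the following property. Let $d\in V\cap W^{2,q}$ satisfy $\|\nabla d\|_{W^{1,q}}\le\varepsilon_*$. Then $d$ has Lipschitz constant at most $1/2$ on $\overline\cO_*$. Hence $X=\mathrm{id}+d$ is an orientation-preserving $C^1$ diffeomorphism onto the domain bounded by $S\cup\Gamma_w$, where $w=w_*+\tau d$. With $F=\nabla X$ and $J=\det F$,
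\begin{equation}\label{null}
(\cof F,\nabla z)=\int_\Omega\tau z\quad(z\in V),\qquad \int_{\cO_*}J=|\cO_*|+\int_\Omega(w-w_*).
\end{equation}
The first identity is the divergence theorem for $z\circ X^{-1}$. The second follows from it by differentiating along the path $\mathrm{id}+sd$.

For data with $\|w_0-w_*\|_{H^3}$ small, define
\[
X_0=\mathrm{id}+D(w_0-w_*)e_3,\quad F_0=\nabla X_0,\quad J_0=\det F_0,\quad m=J_0\,\rho_0\circ X_0,\quad v_0=u_0\circ X_0 .
\]
Lemma \ref{dir} gives $\|F_0-I\|_{W^{1,q}}\le C\|w_0-w_*\|_{H^3}$. As $q>3$, composition with $X_0^{\pm1}$ preserves the spaces $H^1$, $H^2$, $W^{1,q}$ and $W^{2,q}$. From now on we label particles by points of $\cO_*$, so that
\[
X=X_0+\int_0^tv,\qquad F=F_0+\int_0^t\nabla v,\qquad \rho\circ X=m/J .
\]
The Piola stress is
\begin{equation}\label{piola}
\begin{gathered}
\Pi=\sigma(\nabla v)+\cM(F)\nabla v-(p(m/J)-p_e)\cof F,\\
\cM(F)H:=\sigma(HF^{-1})\cof F-\sigma(H).
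\end{gathered}
\end{equation}
Here $\cM$ is smooth near $I$, and $\cM(I)=0$. Multiply the momentum equation by $z\circ X^{-1}$ and the plate equation by $\tau z$, and add. The interface stresses cancel. For almost every $t$ and all $z\in V_2$, we obtain
\begin{equation}\label{N}
(mv_t,z)+(w_{tt}+\Phi(w),\tau z)_\Omega+(\Delta w,\Delta\tau z)_\Omega+(\Pi,\nabla z)=0,\qquad \tau v=w_t .
\end{equation}
Conversely, let $(v,w)$ have the regularity \eqref{class}, with $m$ in place of $\rho_0$. Suppose that it takes the initial values and satisfies \eqref{N}, and that $\|F-I\|_{W^{1,q}}\le\varepsilon_*$. Testing first with compactly supported $z$, and then with general $z$, shows that it is a strong solution.

The data satisfy a version of \eqref{N} at $t=0$. Put $b=\sqrt{J_0}\,b_0\circ X_0$, and let $w_2\in L^2(\Omega)$ be the value of $w_{tt}$ that \eqref{plate} assigns to the data. By (I.iv),
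\begin{equation}\label{N0}
(\sqrt m\,b,z)+(w_2+\Phi(w_0),\tau z)_\Omega+(\Delta w_0,\Delta\tau z)_\Omega+(\Pi(0),\nabla z)=0\qquad(z\in V_2).
\end{equation}

We record two consequences of \eqref{N}.

\begin{lemma}\label{ell}
After decreasing $\varepsilon_*$, the following holds. Suppose that at some time \eqref{N} is satisfied, with $v\in V_2\cap H^2$, $w\in H^2_0$, $mv_t\in L^2$, $w_{tt}\in L^2$ and $\|F-I\|_{W^{1,q}}\le\varepsilon_*$. Then $w\in H^4$, and for every constant $\bar p$,
\[
\|v\|_{H^2}+\|\Delta^2w+\Phi(w)+p_e-\bar p\|_\Omega\le C\big(\|mv_t\|+\|w_{tt}\|_\Omega+\|w_t\|_{H^2}+\|p(m/J)-\bar p\|_{W^{1,q}}\big).
\]
\end{lemma}

\begin{proof}
Put $\Pi'=\Pi+(\bar p-p_e)\cof F$. By \eqref{null}, testing with $z\in H^1_0$ gives $\di\Pi'=mv_t$. Apply (E.i) to $v-(Dw_t)e_3$. The term $\|\cM(F)\nabla v\|_{H^1}\le C\varepsilon_*\|v\|_{H^2}$ can be absorbed. Thus $\|v\|_{H^2}+\|\Pi'\|_{H^1}$ obeys the stated bound. Now take $z=(D\zeta)e_3$ with $\zeta\in H^2_0$ and integrate by parts:
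\[
(\Delta w,\Delta\zeta)_\Omega+(w_{tt}+\Phi(w)+p_e-\bar p,\zeta)_\Omega=-\int_{\partial\cO_*}(e_3\cdot\Pi'n)\,\zeta_{\rm ext}.
\]
The right side is at most $C\|\Pi'\|_{H^1}\|\zeta\|_\Omega$. Regularity for the clamped biharmonic problem completes the proof.
\end{proof}

\begin{lemma}\label{uniq}
Let $(m,v,w)$ and $(\tilde m,\tilde v,\tilde w)$ be strong solutions on $[0,T]$, both written on $\cO_*$. Put
\[
\mathcal E=\|\sqrt m(v-\tilde v)\|^2+\|w_t-\tilde w_t\|_\Omega^2+\|\Delta(w-\tilde w)\|_\Omega^2+\|F-\tilde F\|^2 .
\]
Then
\begin{equation}\label{stab}
\sup_{[0,T]}\mathcal E+\int_0^T\|v-\tilde v\|_V^2\le C\big(\mathcal E(0)+\|m-\tilde m\|^2\big).
\end{equation}
The constant depends only on $T$, the norms in \eqref{class}, and uniform bounds for $m,\tilde m,F^{\pm1},\tilde F^{\pm1}$.
\end{lemma}

\begin{proof}
Test the difference of the two identities \eqref{N} with $z=v-\tilde v$. We have
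\[
\Pi-\tilde\Pi=\sigma(\nabla z\,F^{-1})\cof F+R,\qquad |R|\le C(1+|\nabla\tilde v|)|F-\tilde F|+C|m-\tilde m| .
\]
By \eqref{korn} on $\cO_{w(t)}$, the first term contributes at least $c\|z\|_V^2$. Furthermore,
\begin{gather*}
|((m-\tilde m)\tilde v_t,z)|\le\|m-\tilde m\|\,\|\tilde v_t\|_{L^3}\|z\|_{L^6},\\
\|\Phi(w)-\Phi(\tilde w)\|_\Omega\le C\|\Delta(w-\tilde w)\|_\Omega,\qquad (F-\tilde F)_t=\nabla z .
\end{gather*}
Young's inequality now gives
\[
\mathcal E'+c\|z\|_V^2\le C(1+\|\nabla\tilde v\|_{L^\infty}^2)\,\mathcal E+C(1+\|\tilde v_t\|_V^2)\|m-\tilde m\|^2 .
\]
Both coefficients are integrable in time, and Gronwall's lemma applies.
\end{proof}

\subsection{The Modified Energy and Dissipativity}

Fix $A$ as above, constants $\kappa>0$ and $\bar m\ge1$, and a measurable function $m$ with $0\le m\le\bar m$. We consider the linear system
\begin{equation}\label{L}
\left\{\begin{array}{l}
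r_t+\sP\di v=f,\qquad \tau v=w_t,\\[3pt]
(mv_t,z)+(w_{tt},\tau z)_\Omega+\fa(w,\tau z)+(\sigma(\nabla v)-\kappa rI+G,\nabla z)=(g,\tau z)_\Omega\quad(z\in V_2),
\end{array}\right.
\end{equation}
in which $r$ and $f$ have mean zero. Define
\begin{gather*}
E=\tfrac12\big(\kappa\|r\|^2+\|\sqrt m\,v\|^2+|w_t|_0^2+|w|_2^2\big),\\
\mathcal D=\|v\|_V^2+\|r\|^2+|w|_{9/4}^2,\qquad \mathsf s^2=\|f\|^2+\|G\|^2+\|g\|_\Omega^2 .
\end{gather*}
The energy $E$ dissipates only $\|v\|_V^2$. To recover all of $\mathcal D$, we introduce the field
\begin{equation}\label{Z}
Z=\beta\,D(A^{1/8}w)\,e_3-\mathcal Br
\end{equation}
and the functional
\[
E_\epsilon=E+\epsilon\,\mathcal I,\qquad \mathcal I=(mv,Z)+(w_t,\tau Z)_\Omega ,
\]
where $\beta,\epsilon>0$ are small. Up to terms of order $\epsilon^2$, this is the energy after the shift $(v,w_t)\mapsto(v+\epsilon Z,\,w_t+\epsilon\tau Z)$. It is the counterpart of the inner product of \cite{AGW}.

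\begin{lemma}\label{diss}
There are $\omega_0,C>0$, depending on $A,\kappa,\bar m$ but not on $m$ or $T$, with the following property. Let $\mathsf s\in L^2(0,T)$, and let
\[
r\in H^1(0,T;L^2_0),\quad v\in L^2(0,T;V),\quad\sqrt m\,v\in H^1(0,T;L^2),\quad w\in H^1(0,T;H^2_0)\cap H^2(0,T;L^2)
\]
solve \eqref{L}. Then for $0\le\omega\le\omega_0$,
\begin{equation}\label{lyap}
\sup_{[0,T]}e^{2\omega t}E+\int_0^Te^{2\omega t}\mathcal D\le C\Big(E(0)+\int_0^Te^{2\omega t}\mathsf s^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Take $z=v$ in \eqref{L}. By \eqref{korn} and Lemma \ref{dir},
\begin{equation}\label{e1}
E'+\mu\|v\|_V^2\le\kappa(f,r)-(G,\nabla v)+(g,w_t)_\Omega\le C\mathsf s\,(\|r\|+\|v\|_V).
\end{equation}

{\bf Step 2.} Let $P_n$ be the projection onto the first $n$ eigenfunctions of $A$. Define $Z_n$ and $\mathcal I_n$ by replacing $w$ with $P_nw$ in \eqref{Z}. Then $Z_n\in V_2$ and $\tau Z_n=\beta A^{1/8}P_nw$. For $\beta\le1$, Lemma \ref{dir} gives, uniformly in $n$,
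\begin{align}
\|Z_n\|_V+|\tau Z_n|_0&\le C(\|r\|+|P_nw|_1),\label{z1}\\
\|\partial_tZ_n\|+|\tau\partial_tZ_n|_0&\le C(\|r_t\|+|w_t|_{1/2})\le C(\|v\|_V+\|f\|).\label{z2}
\end{align}
In \eqref{z2} we used that $D$ maps $L^2(\Omega)$ into $L^2(\cO_*)$, and that $w_t$ is the trace of $v$. Taking $z=Z_n$ in \eqref{L}, we find
\begin{align*}
\mathcal I_n'+\fa(w,\tau Z_n)-\kappa(r,\di Z_n)={}&(mv,\partial_tZ_n)+(w_t,\tau\partial_tZ_n)_\Omega\\
&-(\sigma(\nabla v)+G,\nabla Z_n)+(g,\tau Z_n)_\Omega .
\end{align*}
On the left side,
\[
\fa(w,\tau Z_n)=\beta|P_nw|_{9/4}^2,\qquad-\kappa(r,\di Z_n)\ge\tfrac\kappa2\|r\|^2-C\beta^2|P_nw|_{9/4}^2 .
\]
Fix $\beta$ so that $C\beta\le1/2$. Estimating the right side by \eqref{z1}, \eqref{z2} and Young's inequality, we obtain
\[
\mathcal I_n'+c\big(\|r\|^2+|P_nw|_{9/4}^2\big)\le C\big(\|v\|_V^2+\mathsf s^2\big).
\]
Integrate between any two times and let $n\to\infty$. We have $\mathcal I_n\to\mathcal I$ pointwise, and $|P_nw|_{9/4}$ increases to $|w|_{9/4}$. Since $\mathcal I$ is absolutely continuous, it follows that
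\begin{equation}\label{e2}
\mathcal I'+c\big(\|r\|^2+|w|_{9/4}^2\big)\le C\big(\|v\|_V^2+\mathsf s^2\big)\qquad\text{almost everywhere.}
\end{equation}

{\bf Step 3.} By \eqref{z1}, $|\mathcal I|\le CE$. Fix $\epsilon$ so small that $E/2\le E_\epsilon\le2E$ and $C\epsilon\le\mu/2$. Add $\epsilon$ times \eqref{e2} to \eqref{e1} and use Young's inequality. This gives
\[
E_\epsilon'+c_0\mathcal D\le C\mathsf s^2 .
\]
Finally, $E\le C\mathcal D$, because $m\le\bar m$ and $|w_t|_0\le C\|v\|_V$. Multiplying by $e^{2\omega t}$, with $\omega$ small, and integrating proves \eqref{lyap}.
\end{proof}

\subsection{Maximality and Solvability of the Linear System}

Lemma \ref{diss} controls $r$ only in $L^2$. The next lemma gives its decay in $Y:=W^{1,q}\cap L^2_0$.

\begin{lemma}\label{cosserat}
The operator $K=-\di\bL^{-1}\nabla$ is bounded on $L^2_0$ and on $Y$. There is $\omega_1>0$ such that $\|e^{-t\kappa K}\|_{\mathcal L(Y)}\le Ce^{-\omega_1t}$ for $t\ge0$.
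\end{lemma}

\begin{proof}
Boundedness follows from the Lax--Milgram theorem and (E.i). Since the spectrum of $K$ is compact, it suffices to show that $\xi+K$ is bijective on the complexification of $Y$ whenever $\operatorname{Re}\xi\ge0$. It is injective because $(Kr,r)\ge c\|\nabla r\|_{H^{-1}}^2$.

For surjectivity, let $\phi\in Y$. If $\xi\ne0$, then $\operatorname{Re}\xi^{-1}\ge0$, and (E.i) provides $z\in W^{2,q}\cap H^1_0$ with
\[
\bL z-\xi^{-1}\nabla\di z=-\xi^{-1}\nabla\phi .
\]
Put $r=\xi^{-1}(\phi-\di z)$. If $\xi=0$, take $(z,\pi)$ from (E.ii) and put $r=\pi+(\lambda+\mu)\phi$. In both cases $r\in Y$, $\bL z+\nabla r=0$ and $\xi r+\di z=\phi$. Hence $(\xi+K)r=\phi$.
\end{proof}

Fix $\omega>0$ with $\omega\le\min(1,\omega_0,\omega_1/2)$, where $\omega_0$ corresponds to the bound $\bar m+1$. Let $0<T\le\infty$, and write $\|h\|_{L^s_\omega(B)}=\|e^{\omega t}h\|_{L^s(0,T;B)}$. Define
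\begin{align*}
\|H\|_{\cG}&=\|H\|_{L^2_\omega(W^{1,q})}+\|H_t\|_{L^2_\omega(L^2)}+\|H\|_{L^\infty_\omega(L^2)},\\
\|(f,G,g)\|_{\cZ}&=\|f\|_{\cG}+\|G\|_{\cG}+\|(g,g_t)\|_{L^2_\omega(L^2(\Omega))}.
\end{align*}
Let $\cY$ be the Banach space of triples $y=(r,v,w)$, with values in $Y\times V\times H^2_0$ and with $\tau v=w_t$, for which the following norm is finite:
\begin{align*}
\|y\|_{\cY}={}&\|\nabla v\|_{\cG}+\|r_t\|_{\cG}+\|r\|_{L^2_\omega(Y)}+\|r\|_{L^\infty_\omega(Y)}+\|(\sqrt m\,v_t,w_{tt})\|_{L^\infty_\omega(L^2)}\\
&+\|(w,w_t)\|_{L^\infty_\omega(H^2)}+\|(w,w_t)\|_{L^2_\omega(H^{9/4})}.
\end{align*}

\begin{proposition}\label{lin}
Let $(f,G,g)\in\cZ$, with $f$ of mean zero. Let $r_0\in Y$, $v_0\in V_2$ and $w_0\in H^2_0$. Suppose that for some $b\in L^2(\cO_*)$ and $w_2\in L^2(\Omega)$, and all $z\in V_2$,
\begin{equation}\label{comp}
(\sqrt m\,b,z)+(w_2,\tau z)_\Omega+\fa(w_0,\tau z)+(\sigma(\nabla v_0)-\kappa r_0I+G(0),\nabla z)=(g(0),\tau z)_\Omega .
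\end{equation}
Then \eqref{L} has a unique solution $y\in\cY$ with $y(0)=(r_0,v_0,w_0)$. It satisfies
\begin{equation}\label{linest}
\|y\|_{\cY}\le C_L\big(\|r_0\|_Y+\|v_0\|_V+|w_0|_2+|\tau v_0|_2+\|b\|+|w_2|_0+\|(f,G,g)\|_{\cZ}\big),
\end{equation}
where $C_L$ depends on $A,\kappa,\bar m$ but not on $m$ or $T$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{diss}. Let $\Theta$ denote the sum in parentheses in \eqref{linest}.

{\bf Step 1: generation for positive density.} Put $m_k=m+1/k$. Let $\mathcal H_k$ be the space $L^2_0\times L^2(\cO_*)\times H^2_0\times L^2(\Omega)$, with squared norm $\kappa\|r\|^2+\|\sqrt{m_k}\,v\|^2+|w|_2^2+|w'|_0^2$. Say that $U=(r,v,w,w')$ lies in $D(\mathcal A_k)$ if $v\in V_2$, $w'=\tau v$, and there are $a\in L^2(\cO_*)$ and $a'\in L^2(\Omega)$ with
\[
(m_ka,z)+(a',\tau z)_\Omega+\fa(w,\tau z)+(\sigma(\nabla v)-\kappa rI,\nabla z)=0\qquad(z\in V_2).
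\]
Testing with $z\in H^1_0$, and then with $z=(D\zeta)e_3$, shows that $(a,a')$ is unique. Set
\[
\mathcal A_kU=(-\sP\di v,\,a,\,w',\,a').
\]
The choice $z=v$ gives $(\mathcal A_kU,U)_{\mathcal H_k}\le-\mu\|v\|_V^2$.

To solve $U-\mathcal A_kU=(r^*,v^*,w^*,w'^*)$, substitute $r=r^*-\sP\di v$ and $w=w^*+\tau v$. What remains is a variational problem for $v\in V_2$, with the form
\[
(m_kv,z)+(\tau v,\tau z)_\Omega+\fa(\tau v,\tau z)+(\sigma(\nabla v),\nabla z)+\kappa(\sP\di v,\di z).
\]
This form is bounded and coercive for the norm $\|v\|_V+|\tau v|_2$, so the Lax--Milgram theorem applies. Thus $\mathcal A_k$ is maximal dissipative on a Hilbert space. It is therefore densely defined, and by the Lumer--Phillips theorem it generates a contraction semigroup.

{\bf Step 2: the differentiated system.} Put $r_1=f(0)-\sP\di v_0$ and $w_1=\tau v_0$. Choose $U_k\in D(\mathcal A_k)$ within $\mathcal H_k$-distance $1/k$ of $(r_1,b/\sqrt{m_k},w_1,w_2)$. Choose smooth sources $(f^k,G^k,g^k)$ that converge to $(f_t,G_t,g_t)$ in $L^2_\omega(L^2)$. We take them compactly supported in time, with $f^k$ of mean zero and $G^k$ compactly supported in $\cO_*$. The problem
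\[
U'=\mathcal A_kU+(f^k,\,m_k^{-1}\di G^k,\,0,\,g^k),\qquad U(0)=U_k,
\]
has a classical solution. This solution satisfies \eqref{L} with $m_k$ and these sources, and Lemma \ref{diss} applies to it on bounded intervals, uniformly in $k$.

Let $(\dot r,\dot v,\dot w)$ be a weak limit along a subsequence. Then
\begin{equation}\label{level1}
\|(\dot r,\sqrt m\,\dot v,\dot w_t)\|_{L^\infty_\omega(L^2)}+\|\dot w\|_{L^\infty_\omega(H^2)}+\|\dot v\|_{L^2_\omega(V)}+\|\dot w\|_{L^2_\omega(H^{9/4})}\le C\Theta .
\end{equation}
Integrate the approximate equations in time and pass to the limit. For almost every $t$ and all $z\in V_2$, we get
\begin{gather*}
\dot r=r_1+\int_0^t(f_t-\sP\di\dot v),\qquad\dot w=w_1+\int_0^t\tau\dot v,\\
(m\dot v,z)+(\dot w_t,\tau z)_\Omega+\int_0^t\Big[\fa(\dot w,\tau z)+(\sigma(\nabla\dot v)-\kappa\dot rI+G_t,\nabla z)-(g_t,\tau z)_\Omega\Big]\\
=(\sqrt m\,b,z)+(w_2,\tau z)_\Omega .
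\end{gather*}
Define $(r,v,w)=(r_0,v_0,w_0)+\int_0^t(\dot r,\dot v,\dot w)$. The first two identities give the first line of \eqref{L}. The third, combined with \eqref{comp}, gives the second line.

Lemma \ref{diss} now applies to $(r,v,w)$ itself. It yields
\begin{equation}\label{level0}
\|w\|_{L^\infty_\omega(H^2)}+\|v\|_{L^2_\omega(V)}+\|w\|_{L^2_\omega(H^{9/4})}\le C\Theta .
\end{equation}
Integrating the derivative of $e^{2\omega t}\|v\|_V^2$ gives, in addition, $\|v\|_{L^\infty_\omega(V)}\le C\Theta$.

{\bf Step 3: spatial regularity.} Testing \eqref{L} with $z\in H^1_0$ gives $\bL v+\kappa\nabla r=\di G-mv_t$. Let $v^\flat$ solve $\bL v^\flat=\di G-mv_t$ with the same boundary values as $v$, namely those of $(Dw_t)e_3$. By (E.i), Lemma \ref{dir} and the embedding $H^1\subset L^q$,
\[
\|v^\flat\|_{W^{2,q}}\le C\big(\|G\|_{W^{1,q}}+\|v_t\|_V+\|w_t\|_{H^{9/4}}\big).
\]
This is where the gain in Lemma \ref{diss} is used: by \eqref{level1}, $\|v^\flat\|_{L^2_\omega(W^{2,q})}\le C\Theta$. Now $v=v^\flat-\kappa\bL^{-1}\nabla r$, and therefore
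\[
r_t+\kappa Kr=f-\sP\di v^\flat .
\]
Duhamel's formula holds in $L^2_0$. Since $r_0$ and the right side take values in $Y$, so does $r$. Lemma \ref{cosserat} and Young's convolution inequality give
\[
\|r\|_{L^2_\omega(Y)}+\|r\|_{L^\infty_\omega(Y)}\le C\Theta .
\]
Hence $\|v\|_{L^2_\omega(W^{2,q})}\le C\Theta$, and so $\|\nabla v\|_{\cG}\le C\Theta$. The first equation of \eqref{L} then bounds $\|r_t\|_{\cG}$. Together with \eqref{level1} and \eqref{level0}, this proves \eqref{linest}.
\end{proof}

\subsection{Estimates for the Nonlinear Terms}

Coefficients will be measured in the unweighted norm
\[
\|a\|_{\cC}=\|a\|_{L^\infty(0,T;W^{1,q})}+\|a_t\|_{L^4(0,T;L^4)} .
\]

\begin{lemma}\label{prod}
There is $\theta\in(0,1/2)$ such that the following hold, with constants independent of $T$.
\begin{enumerate}
\item[(i)] $\|aH\|_{\cG}\le C\|a\|_{\cC}\|H\|_{\cG}$.
\item[(ii)] $\big\|\int_0^tH\big\|_{\cC}\le C\min(1,T^\theta)\|H\|_{\cG}$.
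\item[(iii)] If $\Psi$ is smooth near a point $a_0$, then $\|\Psi(a)-\Psi(\tilde a)\|_{\cC}\le C\|a-\tilde a\|_{\cC}$ for $a,\tilde a$ in a small $\cC$-ball about the constant $a_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\|H\|_{L^4}^2\le\|H\|\,\|H\|_{L^\infty}$ we get $\|H\|_{L^4_\omega(L^4)}\le C\|H\|_{\cG}$. This bounds $a_tH$ in $L^2_\omega(L^2)$. The other terms in (i) are bounded because $W^{1,q}$ is an algebra contained in $L^\infty$.

For (ii), we have $\|H\|_{L^1(W^{1,q})}\le C\min(1,\sqrt T)\|H\|_{\cG}$. It remains to gain a power of $T$ in $L^4(L^4)$. The Gagliardo--Nirenberg inequality gives
\[
\|H\|_{L^4}\le C\|H\|^{1-\alpha}\|H\|_{W^{1,q}}^\alpha,\qquad\alpha=\frac{3q}{10q-12}.
\]
Here $\alpha<1/2$ because $q>3$. By H\"older's inequality in time, $\|H\|_{L^4(L^4)}\le CT^\theta\|H\|_{\cG}$ with $\theta=(1-2\alpha)/4$.

For (iii), let $\partial$ be a space or time derivative, and use
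\[
\partial\big(\Psi(a)-\Psi(\tilde a)\big)=\Psi'(a)\,\partial(a-\tilde a)+\big(\Psi'(a)-\Psi'(\tilde a)\big)\partial\tilde a .\qedhere
\]
\end{proof}

For $y\in\cY$ put $F[y]=F_0+\int_0^t\nabla v$. By (ii),
\begin{equation}\label{Fest}
\begin{aligned}
\|F[y]-I\|_{\cC}&\le\|F_0-I\|_{W^{1,q}}+C\min(1,T^\theta)\|y\|_{\cY},\\
\|F[y]-F[\tilde y]\|_{\cC}&\le C\min(1,T^\theta)\|y-\tilde y\|_{\cY}.
\end{aligned}
\end{equation}
Both fixed point arguments take place in a closed set
\[
\mathcal K_R=\{y\in\cY:\ \|y\|_{\cY}\le R,\ y(0)=y_0\},
\]
where $y_0=(r_0,v_0,\eta_0)\in Y\times(V_2\cap H^2)\times D(A)$ is prescribed. This set is nonempty provided that
\begin{equation}\label{nonempty}
R\ge C\big(\|r_0\|_Y+\|v_0\|_{H^2}+|\eta_0|_4+|\tau v_0|_2\big).
\end{equation}
To see this, apply Proposition \ref{lin} with $m\equiv1$ and zero sources. In that case \eqref{comp} holds for suitable $b$ and $w_2$, by integration by parts.

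\subsection{The Proof of Theorem \ref{local}}

Uniqueness follows from Lemma \ref{uniq} with $w_*=w_0$. It suffices to prove the second paragraph of the theorem, since the choice $w_*=w_0$ then gives existence for all data.

Let the data have size at most $N$, with $\|w_0-w_*\|_{H^3}\le\delta$, and let $T\le1$. In this proof, $C$ may depend on $N$ but not on $R$, $T$ or $\delta$, while $C_R$ may also depend on $R$. For small $\delta$,
\[
\|m\|_{W^{1,q}}+\|p(m)\|_{W^{1,q}}+\|v_0\|_{H^2}+\|b\|+|w_2|_0\le C .
\]
Choose $\bar m$ accordingly, and take $A=\Delta^2$, $\kappa=1$ and $y_0=(0,v_0,w_0)$. Note that $p(m/J)=p(m)J^{-\gamma}$. For $y\in\mathcal K_R$, with $F=F[y]$, define
\[
f=0,\qquad G=\cM(F)\nabla v-\big(p(m)J^{-\gamma}-p_e\big)\cof F+rI,\qquad g=-\Phi(w).
\]
Then $\sigma(\nabla v)-rI+G=\Pi$; the variable $r$ is only auxiliary here. In particular, \eqref{comp} coincides with \eqref{N0} for every $y\in\mathcal K_R$. Let $\Lambda y$ be the solution given by Proposition \ref{lin}.

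Suppose that $\delta+T^\theta R$ is small. By \eqref{Fest} and Lemma \ref{prod}(iii), $\|\cM(F)\|_{\cC}\le C(\delta+T^\theta R)$. The time-independent functions $p(m)$ and $p_e$ are bounded in $\cG$, as $T\le1$. Since $r(0)=0$, we have $\|r\|_{\cG}\le C\sqrt T\|y\|_{\cY}$. By \eqref{Phi}, the map $y\mapsto(g,g_t)$ is bounded and Lipschitz from $\mathcal K_R$ into $L^\infty(0,T;L^2)$. Passing to $L^2(0,T;L^2)$ gains a factor $\sqrt T$. Lemma \ref{prod} and \eqref{linest} therefore give
\begin{align*}
\|\Lambda y\|_{\cY}&\le C+C\delta R+C_RT^\theta,\\
\|\Lambda y-\Lambda\tilde y\|_{\cY}&\le(C\delta+C_RT^\theta)\|y-\tilde y\|_{\cY}.
\end{align*}
For the second line, note that the two solutions share $y_0$, $b$ and $w_2$.

Choose $R\ge2C$ satisfying \eqref{nonempty}, then $\delta$ small, and then $T$ small. The map $\Lambda$ is then a contraction of $\mathcal K_R$, and $\|F-I\|_{W^{1,q}}\le\varepsilon_*$. Its fixed point satisfies \eqref{N}. Lemma \ref{ell}, with $\bar p=0$, gives $v\in L^\infty(0,T;H^2)$ and $w\in L^\infty(0,T;H^4)$. By weak continuity $w(t)\in H^4$ for every $t$, so $w(t)$ is admissible. We have obtained a strong solution. All of its norms are bounded in terms of $N$ and $w_*$, so \eqref{stab} holds with a uniform constant. \qed

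\subsection{The Proof of Theorem \ref{global}}

{\bf Step 1: the plate operator and the limit state.} Put
\[
\kappa=\rho_*p'(\rho_*),\qquad\langle\eta\rangle=\frac1{|\cO_*|}\int_\Omega\eta,\qquad A\eta=\Delta^2\eta+\Phi'(w_*)\eta+\kappa\langle\eta\rangle .
\]
The last two terms are symmetric and bounded from $H^2_0$ to $L^2$. By the Kato--Rellich theorem, $A$ is self-adjoint on $H^4\cap H^2_0$. It has compact resolvent, so it is positive definite by \eqref{H}.

Let $M=\int\rho_0$. By \eqref{null}, $|M-\rho_*|\cO_*||\le C\mathsf d$. Equilibria of mass $M$ near $w_*$ are the solutions of
\[
\Delta^2w+\Phi(w)+p_e-p\Big(\frac{M}{|\cO_*|+\int_\Omega(w-w_*)}\Big)=0 .
\]
At $(w,M)=(w_*,\rho_*|\cO_*|)$, the derivative of the left side with respect to $w$ is $A$. The implicit function theorem provides $w_\infty$, and $\rho_\infty=M/|\cO_{w_\infty}|$, with the stated properties.

{\bf Step 2: reformulation.} Write $w=w_\infty+\eta$. Given $y=(r,v,\eta)$, put $F=F[y]$ and $s=r-\langle\eta\rangle$, and define
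\begin{equation}\label{src}
\begin{aligned}
f&=\sP\big((I-\cof F):\nabla v\big),\\
G&=\cM(F)\nabla v+\mathcal N(F,s,\rho_\infty)\,s,\\
g&=\Phi(w_\infty)+\Phi'(w_*)\eta-\Phi(w_\infty+\eta).
\end{aligned}
\end{equation}
Here
\[
\mathcal N(F,s,\varrho)=\kappa I-\frac{p(\varrho(1+s/J))-p(\varrho)}{s}\,\cof F .
\]
This function is smooth near $(I,0,\rho_*)$ and vanishes at that point.

Suppose that at some time
\begin{equation}\label{link}
r=\sP(m/\rho_\infty-J).
\end{equation}
We have $\int m=\rho_\infty|\cO_{w_\infty}|$, so \eqref{null} shows that $m/\rho_\infty-J$ has mean $-\langle\eta\rangle$. Thus $s=m/\rho_\infty-J$, that is,
\begin{equation}\label{rho}
m/J=\rho_\infty(1+s/J).
\end{equation}
Comparing with \eqref{piola}, we find
\[
\sigma(\nabla v)-\kappa rI+G=\Pi+(p(\rho_\infty)-p_e)\cof F-\kappa\langle\eta\rangle I .
\]
Pair this with $\nabla z$ and use \eqref{null}. The last term cancels the rank-one part of $\fa(\eta,\tau z)$. By the equilibrium equation, the middle term gives $(\Delta w_\infty,\Delta\tau z)_\Omega+(\Phi(w_\infty),\tau z)_\Omega$. Hence, under \eqref{link}, the second line of \eqref{L} for $(r,v,\eta)$ is exactly \eqref{N}.

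{\bf Step 3: the fixed point.} Take $T=\infty$, $\bar m=2\rho_*+1$, and
\[
y_0=\big(\sP(m/\rho_\infty-J_0),\ v_0,\ w_0-w_\infty\big).
\]
Then \eqref{link} holds at $t=0$. By Step 2, \eqref{comp} coincides with \eqref{N0} for every $y\in\mathcal K_R$.

The norms of $y_0$ in \eqref{nonempty} are at most $C\mathsf d$, because $m/\rho_\infty-J_0=J_0(\rho_0\circ X_0-\rho_\infty)/\rho_\infty$. Since $\rho_0\ge\rho_*/2$, we have $\|b\|\le C\mathsf d$. Subtracting \eqref{equil} from \eqref{plate} at $t=0$ gives $|w_2|_0\le C\mathsf d$.

Let $\Lambda y$ solve \eqref{L} with the sources \eqref{src} and the initial value $y_0$. The linear map $y\mapsto s$ satisfies $\|s\|_{\cG}+\|s\|_{\cC}\le C\|y\|_{\cY}$. For small $\mathsf d+R$, Lemma \ref{prod}(iii) and \eqref{Fest} show that the three coefficients
\[
I-\cof F,\qquad\cM(F),\qquad\mathcal N(F,s,\rho_\infty)
\]
have $\cC$-norm at most $C(\mathsf d+R)$. They are also Lipschitz functions of $y\in\mathcal K_R$ with values in $\cC$. Next,
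\[
g=-\int_0^1\big(\Phi'(w_\infty+\vartheta\eta)-\Phi'(w_*)\big)\eta\,d\vartheta,\qquad g_t=-\big(\Phi'(w_\infty+\eta)-\Phi'(w_*)\big)\eta_t .
\]
By \eqref{Phi}, the operators in parentheses have norm at most $C(\mathsf d+R)$ from $H^2_0$ to $L^2$, and they are Lipschitz in $\eta\in H^2_0$. Lemma \ref{prod}(i) and \eqref{linest} now give
\[
\|\Lambda y\|_{\cY}\le C\mathsf d+C(\mathsf d+R)R,\qquad\|\Lambda y-\Lambda\tilde y\|_{\cY}\le C(\mathsf d+R)\|y-\tilde y\|_{\cY}.
\]
Take $R=C'\mathsf d$, with $C'\ge2C$ large enough for \eqref{nonempty}. If $\varepsilon$ is small, then $\Lambda$ is a contraction of $\mathcal K_R$, and $\|F-I\|_{W^{1,q}}\le\varepsilon_*$ for all time.

{\bf Step 4: conclusion.} The fixed point satisfies $r_t=-\sP(\cof F:\nabla v)=-\sP J_t$. Thus \eqref{link} persists, and $(v,w)$ solves \eqref{N} on $(0,\infty)$. The bound $\|y\|_{\cY}\le C'\mathsf d$ and \eqref{rho} give
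\[
\|m/J-\rho_\infty\|_{W^{1,q}}+\|mv_t\|+\|w_{tt}\|_\Omega+\|w_t\|_{H^2}+\|w-w_\infty\|_{H^2}\le C\mathsf d\,e^{-\omega t}
\]
for almost every $t$. Apply Lemma \ref{ell} with $\bar p=p(\rho_\infty)$, and use the equation for $w_\infty$. This gives the same bound for $\|v\|_{H^2}+\|w-w_\infty\|_{H^4}$. Hence $(v,w)$ is a global strong solution. The maps $X(t)^{\pm1}$ are bounded in $W^{2,q}$, uniformly in time, so \eqref{decay} holds for almost every $t$. By weak lower semicontinuity in the Lagrangian variables, it holds for every $t$. \qed

\subsection{The Proof of Theorem \ref{energy}}

Consider any sequence of data satisfying the hypotheses with $\delta=\delta_k\to0$. It suffices to prove the conclusion for all large $k$.

By interpolation $w_0^k\to w_*$ in $H^3$. Hence $F_0^k\to I$ and $m^k\to\rho_*$ in $W^{1,q}$, and the sizes of the data are bounded. The proof of Theorem \ref{local} gives solutions on a common interval $[0,T]$, with $\|y^k\|_{\cY}\le R$. Comparing them with the equilibrium by Lemma \ref{uniq}, we get
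\[
v^k\to0\ \text{in }L^2(0,T;V),\qquad w^k\to w_*\ \text{in }L^\infty(0,T;H^2),\qquad w^k_t\to0\ \text{in }L^\infty(0,T;L^2).
\]

The sequence $m^kv^k_t$ is bounded in $L^2(0,T;H^1)$. Its time derivative $\di\Pi^k_t$ is bounded in $L^2(0,T;H^{-1})$, because $\Pi^k$ is bounded in $\cG$. By the Aubin--Lions lemma, it is relatively compact in $L^2(0,T;L^2)$. Its only possible limit is zero, so $v_t^k\to0$ in that space. We also have
\[
\|w^k_{tt}\|_\Omega^2\le C\|v^k_t\|\,\|v^k_t\|_V,\qquad\|w^k_t\|_{H^2}\le C\|w^k_t\|_\Omega^{1/9}\|w^k_t\|_{H^{9/4}}^{8/9}.
\]
Consequently
\[
e_k:=\|v^k_t\|+\|w^k_{tt}\|_\Omega+\|w^k_t\|_{H^2}\longrightarrow0\qquad\text{in }L^2(0,T).
\]

Fix $T'\le T$. Choose times $t_k\in(0,T')$ at which Lemma \ref{ell} applies and $e_k(t_k)\to0$. At these times,
\[
\|F^k-I\|_{W^{1,q}}+\|m^k/J^k-\rho_*\|_{W^{1,q}}\le CR\sqrt{T'}+o(1).
\]
Apply Lemma \ref{ell} with $\bar p=p(\rho_*)$, and use \eqref{equil}. It follows that the state at time $t_k$ has $\mathsf d\le CR\sqrt{T'}+o(1)$, where $C$ is independent of $T'$ and $k$. Choose $T'$ so that $CR\sqrt{T'}\le\varepsilon/2$. For large $k$, Theorem \ref{global} then applies to this state. Joining the two solutions at $t_k$ gives a global strong solution with the stated decay. \qed

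\begin{thebibliography}{99}\small

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{AmG} C. Amrouche, V. Girault, Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension, \emph{Czechoslovak Math. J.} 44 (1994), 109--140.

\bibitem{AG} G. Avalos, P. G. Geredeli, Exponential stability of a non-dissipative, compressible flow-structure PDE model, \emph{J. Evol. Equ.} 20 (2020), 1--38.

\bibitem{AGW} G. Avalos, P. G. Geredeli, J. T. Webster, A linearized viscous, compressible flow-plate interaction with non-dissipative coupling, arXiv:1808.05485.

\bibitem{BT} M. Badra, T. Takahashi, Gevrey regularity for a system coupling the Navier--Stokes system with a beam equation, \emph{SIAM J. Math. Anal.} 51 (2019), 4776--4814.

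\bibitem{BDN} K. Bhandari, I. A. Djebour, \v S. Ne\v casov\'a, Maximal regularity for a compressible fluid-structure interaction system with Navier-slip boundary conditions, arXiv:2604.00973.

\bibitem{BMSS} D. Breit, P. R. Mensah, S. Schwarzacher, P. Su, Well-posedness theorems in fluid-structure interaction: perfectly elastic shells, arXiv:2605.14357.

\bibitem{BN} D. Breit, P. M. Ngougoue Ngougoue, Well-posedness and regularity in thermodynamics of compressible fluid-structure interactions, arXiv:2607.04752.

\bibitem{BS} D. Breit, S. Schwarzacher, Compressible fluids interacting with a linear-elastic shell, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 495--562.

\bibitem{CCK} Y. Cho, H. J. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} 83 (2004), 243--275.

\bibitem{Chu} I. Chueshov, Dynamics of a nonlinear elastic plate interacting with a linearized compressible viscous fluid, \emph{Nonlinear Anal.} 95 (2014), 650--665.

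\bibitem{CL} I. Chueshov, I. Lasiecka, \emph{Von Karman Evolution Equations}, Springer, 2010.

\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{Liu} Y. Liu, Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam, arXiv:2610.22090.

\bibitem{MRT} D. Maity, A. Roy, T. Takahashi, Existence of strong solutions for a system of interaction between a compressible viscous fluid and a wave equation, \emph{Nonlinearity} 34 (2021), 2659--2687.

\bibitem{MT} D. Maity, T. Takahashi, Existence and uniqueness of strong solutions for the system of interaction between a compressible Navier--Stokes--Fourier fluid and a damped plate equation, \emph{Nonlinear Anal. Real World Appl.} 59 (2021), 103267.

\bibitem{Mitra} S. Mitra, Local existence of strong solutions of a fluid-structure interaction model, \emph{J. Math. Fluid Mech.} 22 (2020), 60.

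\bibitem{MS} B. Muha, S. Schwarzacher, Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions, \emph{Ann. Inst. H. Poincar\'e C} 39 (2022), 1369--1412.

\bibitem{Ng} P. M. Ngougoue Ngougoue, Local well-posedness for barotropic compressible fluid-viscoelastic shell interactions, arXiv:2510.03936.

\bibitem{SS} S. Schwarzacher, P. Su, Existence of strong solutions for a perfect elastic beam interacting with Navier--Stokes equations, arXiv:2308.04253.

\bibitem{ST} Y. Shibata, K. Tanaka, On a resolvent problem for the linearized system from the dynamical system describing the compressible viscous fluid motion, \emph{Math. Methods Appl. Sci.} 27 (2004), 1579--1606.

\bibitem{Tri} S. Trifunovi\'c, Compressible fluids interacting with plates: regularity and weak-strong uniqueness, \emph{J. Math. Fluid Mech.} 25 (2023), 13.

\end{thebibliography}

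\end{document}
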